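\documentclass[reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EI}{\operatorname{EI}}
\newcommand{\EITFF}{\operatorname{EITFF}}
\newcommand{\GF}{\operatorname{GF}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sip}[2]{\langle #1, #2 \rangle_{\mathrm{s}}}

\begin{document}

\title{The growth exponent for equi-isoclinic subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
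Balla and Sudakov asked how the maximum number of $r$-dimensional equi-isoclinic subspaces of $\R^d$ or $\C^d$ depends on $r$.
We prove that this number admits a uniform bound $O(d^2/r^\gamma)$ if and only if $\gamma \leq 1$.
The main step is a construction that yields:
(1)~$r^{1-\varepsilon}$ subspaces with $d/r$ polylogarithmic in $r$, for some $r$ in every large dyadic interval,
(2)~$r^{(1-\varepsilon)/2}$ such subspaces for every large $r$, and
(3)~more subspaces than any prescribed power of $\log r$, with $d/r$ bounded.
By comparison, only $O(\log r)$ subspaces are possible when $d=2r$.
The construction combines Hermitian dual polar graphs with a small box of integer points.
We also obtain optimal spectral packings of $d(d+1)/r$ subspaces whenever $r$ is a power of~$2$ and $d$ is a higher power of~$r$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\F \in \{\R,\C\}$, and let $W_1,\ldots,W_n \leq \F^d$ be subspaces of dimension $r$ with orthogonal projections $P_1,\ldots,P_n$.
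Their \textbf{block coherence}
\[
\mu := \max_{i \neq j} \| P_i P_j \|_{\mathrm{op}}
\]
is the cosine of the sharpest angle between lines taken from two different subspaces.
The \textit{spectral packing problem}~\cite{DHST} is to minimize $\mu$ for given $d$, $r$, and $n$, a task that arises in the recovery of block-sparse signals~\cite{EKB,CTX}.
The benchmark for this problem is the \textbf{Welch bound}~\cite{Welch,DHST,CTX}
\begin{equation}
\label{eq:Welch}
\mu^2 \geq \frac{nr/d-1}{n-1}.
\end{equation}
The subspaces are \textbf{equi-isoclinic} with parameter $\alpha \in [0,1]$ if $P_iP_jP_i = \alpha^2 P_i$ whenever $i \neq j$.
In the notation of~\cite{IO}, they then form an $\alpha$-$\EI_\F(d,r,n)$, and $\mu = \alpha$.
Equality holds in~\eqref{eq:Welch} exactly when the subspaces are equi-isoclinic and $\sum_j P_j$ is a multiple of the identity, in which case they form an \textbf{equi-isoclinic tight fusion frame}, or $\EITFF_\F(d,r,n)$.

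Since the work of Lemmens and Seidel in 1973~\cite{LS}, the central quantity in this subject has been the largest $n$ for which an $\alpha$-$\EI_\F(d,r,n)$ exists with some $\alpha<1$.
It is denoted $v_\F(r,d)$.
The case $r=1$ is that of equiangular lines, where $v_\F(1,d) = \Theta(d^2)$ by Gerzon's bound and de~Caen's construction~\cite{deCaen}.
For larger $r$, Lemmens and Seidel tensored equiangular lines with $\F^r$ to obtain a lower bound, and they adapted Gerzon's argument to obtain an upper bound.
For $d \geq 2r$, the result is
\begin{equation}
\label{eq:gap}
\Omega(d^2/r^2) \leq v_\F(r,d) \leq O(d^2).
\end{equation}
Balla and Sudakov~\cite{BS} drew attention to this gap, and they asked for the true dependence on $r$ as $r \to \infty$ with $d$ much larger than $r$.
Recently, Iverson and O.~\cite{IO} strengthened the upper bound; in the complex case, their estimate is $d^2-3r^2+3$.

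The gap in~\eqref{eq:gap} is most severe when the ratio $m=d/r$ is small compared with~$r$.
For $m=2$, the answer is $v_\F(r,2r) = \rho_\F(r)+2 = O(\log r)$, where $\rho_\F$ is the Radon--Hurwitz number~\cite{LS,Hoggar,FGLI}.
Thus $n$ subspaces require a dimension $r$ that is exponential in~$n$.
Other ratios occur in constructions from graph covers~\cite{GH}, abelian groups~\cite{FIJMharm}, and symmetric groups~\cite{FIJMsym}.
However, every earlier family we know with $m = r^{o(1)}$ also has $n = r^{o(1)}$, while~\eqref{eq:gap} leaves room for $r^2$ subspaces.

In this paper, we show that the correct exponent lies halfway between these extremes.
Our main construction (Theorem~\ref{thm:main}) takes an odd prime $p$ and an integer $k \geq 1$, and it produces a $\tfrac1p$-$\EI_\R(d,r,n)$ with
\begin{equation}
\label{eq:intro params}
r = \frac{p^{2k}+p}{p+1},
\qquad
d = \frac{p^{2k+2}+p}{p+1} < p^2 r,
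\qquad
n \geq \frac{d}{(4k)^{2k}}.
\end{equation}
A second-moment computation gives $v_\F(r,d) = O(d^2/r)$, and suitable choices of $p$ and $k$ in~\eqref{eq:intro params} attain this bound up to a factor $r^{o(1)}$.
That is (Theorem~\ref{thm:growth}),
\begin{equation}
\label{eq:intro exponent}
v_\F(r,d) = \frac{d^2}{r^{1+o(1)}}
\end{equation}
along a sequence with $r \to \infty$ and $d/r \to \infty$.
Hence neither side of~\eqref{eq:gap} has the right order, and $1$ is the best exponent of $r$ in a uniform upper bound.

In fact, the ratio $d/r$ hardly needs to grow.
A polylogarithmic ratio already permits $r^{1-\varepsilon}$ subspaces, so the exponential cost at $m=2$ falls to a nearly linear one.
Polynomial growth then occurs for \emph{every} large $r$, even though $v_\R(r,2r)=3$ when $r$ is odd.
For fixed $m$, a case singled out in~\cite{IO}, we show that $v_\F(r,mr)$ exceeds any prescribed power of $\log r$ once $m$ is large enough.

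The construction has two steps.
First, the vertices of a Hermitian dual polar graph can be represented by unit vectors whose inner products decay geometrically with distance.
We observe that the vectors attached to an isotropic point span a subspace, and that nonorthogonal points give isoclinic subspaces.
This converts partial ovoids into equi-isoclinic subspaces (Theorem~\ref{thm:ovoid}).
Second, we find partial ovoids whose size is optimal up to a factor depending only on $k$.
For this we lift to the integers, where a sum of squares cannot vanish nontrivially.

The examples behind~\eqref{eq:intro exponent} have $d = r^{1+o(1)}$, and we do not determine the dependence on $r$ when $d \to \infty$ with $r$ held fixed.
For that regime, we show that the order $d^2/r$ is attained when $r$ is a power of~$2$, provided a vanishing fraction of pairs may be orthogonal.
The resulting subspaces solve the spectral packing problem (Theorem~\ref{thm:packing}).

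\section{Preliminaries}

We collect the facts we need about subspaces, finite Hermitian spaces, and tensor squares.
Throughout, $\F$ denotes $\R$ or $\C$, the field of order $q$ is $\GF(q)$, and logarithms are natural.

\subsection{Isoclinism and direct sums}

Consider two $r$-dimensional subspaces of $\F^d$ with isometries $\Phi,\Psi \in \F^{d \times r}$ and projections $P = \Phi\Phi^*$ and $Q = \Psi\Psi^*$.
They are $\alpha$-\textbf{isoclinic} if $PQP = \alpha^2 P$.
This says that the square matrix $\Phi^*\Psi$ is $\alpha$ times a unitary, so the relation is symmetric.
An $\alpha$-$\EI$ remains one if we discard subspaces, enlarge the ambient space, or extend scalars from $\R$ to $\C$.
We use these operations without comment; in particular, it suffices to prove lower bounds over $\R$.
The familiar direct sum construction lets us adjust $r$ as well.

\begin{lemma}
\label{lem:sum}
Suppose an $\alpha$-$\EI_\R(d,r,n)$ exists, and let $a,b \geq 0$ be integers, not both zero.
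Then an $\alpha$-$\EI_\R(ad+bn,ar+b,n)$ exists.
\end{lemma}

\begin{proof}
Let $P_1,\ldots,P_n$ be the given projections.
The $n \times n$ matrix with $1$ on the diagonal and $\alpha$ elsewhere is positive semidefinite, so it is the Gram matrix of unit vectors $y_1,\ldots,y_n \in \R^n$.
For each $j$, form the block diagonal matrix with $a$ copies of $P_j$ and $b$ copies of $y_jy_j^*$.
The defining relations hold in each block.
\end{proof}

\subsection{Hermitian dual polar graphs}

Let $q$ be a prime power, put $K := \GF(q^2)$, and write $\bar a := a^q$ for $a \in K$.
A \textbf{Hermitian space} is a finite-dimensional $K$-vector space $V$ with a nondegenerate Hermitian form $h$.
A nonzero vector $v$ is \textbf{isotropic} if $h(v,v)=0$.
A \textbf{partial ovoid} is a set of isotropic vectors in which $h(v,w) \neq 0$ whenever $v \neq w$.

Suppose $\dim V = 2k$ with $k \geq 1$.
Then $V$ is unique up to isometry, and the maximal subspaces on which $h$ vanishes have dimension $k$.
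They are called \textbf{generators}.
The \textbf{dual polar graph} has the generators as vertices, with $G$ adjacent to $H$ when $\dim(G \cap H) = k-1$.
Write $[i] := (q^{2i}-1)/(q^2-1)$.

\begin{proposition}[Section~9.4 of~\cite{BCN}]
\label{prop:drg}
The dual polar graph is distance-regular, with distance
\[
\partial(G,H) = k - \dim(G \cap H).
\]
If $\partial(G,H)=i$, then the numbers of neighbors of $G$ at distances $i-1$, $i$, and $i+1$ from $H$ are, respectively,
\[
c_i = [i],
\qquad
a_i = (q-1)[i],
\qquad
b_i = q^{2i+1}[k-i].
\]
\end{proposition}

The dimensions in our construction are the integers
\[
D_k := \frac{q^{2k}+q}{q+1}.
\]
For $k \geq 1$, they satisfy
\begin{equation}
\label{eq:Dk}
q^{2k-2} \leq D_k \leq q^{2k-1}
\qquad \text{and} \qquad
D_{k+1} = q^2 D_k - q(q-1).
\end{equation}
The next lemma describes the eigenspace for the least eigenvalue of the dual polar graph.
It is known~\cite[Theorem~9.4.3]{BCN}, but we derive it in the exact form we need.

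\begin{lemma}
\label{lem:rank}
For a Hermitian space of dimension $2k$, the matrix
\[
M := \bigl[ (-q)^{-\partial(G,H)} \bigr]_{G,H}
\]
indexed by generators is positive semidefinite of rank $D_k$.
\end{lemma}

\begin{proof}
Let $A$ be the adjacency matrix.
If $\partial(G,H)=i$, then
\[
(AM)_{G,H}
= \bigl( -qc_i + a_i - q^{-1}b_i \bigr) M_{G,H}
= -\bigl( [i] + q^{2i}[k-i] \bigr) M_{G,H}
= -[k] M_{G,H}.
\]
By distance-regularity, $M$ is a polynomial in $A$.
Hence $M^2 = cM$ for a scalar $c$.
The number of generators at distance $i$ from a given one is
\[
\nu_i = \frac{b_0 \cdots b_{i-1}}{c_1 \cdots c_i}
= q^{i^2} \, \frac{[k][k-1]\cdots[k-i+1]}{[1][2]\cdots[i]},
\]
and so the $q$-binomial theorem gives
\[
f(y) := \sum_{i=0}^k \nu_i y^i = \prod_{j=0}^{k-1} (1+q^{2j+1}y).
\]
Comparing diagonal entries in $M^2=cM$ shows that $c = f(q^{-2}) > 0$.
Since $M$ is symmetric, $M/c$ is an orthogonal projection.
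Its rank equals its trace, which is
\[
\frac{f(1)}{f(q^{-2})}
= \prod_{j=0}^{k-1} \frac{1+q^{2j+1}}{1+q^{2j-1}}
= \frac{1+q^{2k-1}}{1+q^{-1}}
= D_k.
\qedhere
\]
\end{proof}

\subsection{Tensor squares}

Let $F$ be the operator on $\F^d \otimes \F^d$ that exchanges the two factors.
For Hermitian operators $X$ and $Y$ that commute with $F$, define
\[
\sip{X}{Y} := \tr\bigl( XY(I+F) \bigr).
\]
This is twice the Frobenius inner product of their restrictions to the symmetric tensors, so it is a positive semidefinite real bilinear form.
We evaluate it with the identity
\begin{equation}
\label{eq:flip}
\tr\bigl( (A \otimes B)(I+F) \bigr) = \tr(A)\tr(B) + \tr(AB).
\end{equation}
In particular, $\sip{A \otimes A}{B \otimes B} = (\tr AB)^2 + \tr(ABAB)$ for Hermitian $A$ and $B$.

\section{Equi-isoclinic subspaces from partial ovoids}

In this section, we reduce the construction of equi-isoclinic subspaces to a problem in finite geometry.
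The useful feature of this reduction is that the ratio $D_{k+1}/D_k$ stays below $q^2$, no matter how large $k$ is.

\begin{theorem}
\label{thm:ovoid}
Let $q$ be a prime power, and let $k \geq 1$ and $n \geq 2$.
If the Hermitian space of dimension $2k+2$ over $\GF(q^2)$ has a partial ovoid of size $n$, then there exists a $\tfrac1q$-$\EI_\R(D_{k+1},D_k,n)$.
\end{theorem}

The proof uses the standard projection onto the generators through a point, which has the following properties.

\begin{lemma}
\label{lem:gate}
In a Hermitian space of dimension $2k+2$, let $v$ and $w$ be isotropic vectors with $h(v,w) \neq 0$.
Given a generator $G$ containing $v$, define
\[
G' := (G \cap w^\perp) + Kw.
\]
Then the following hold:
\begin{itemize}
\item[(a)] $G'$ is a generator containing $w$,
\smallskip
\item[(b)] $\partial(G,H) = \partial(G',H)+1$ for every generator $H$ containing $w$, and
\smallskip
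\item[(c)] $(G' \cap v^\perp) + Kv = G$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $L := G \cap w^\perp$.
Since $v \in G$ and $h(v,w) \neq 0$, we have $\dim L = k$, $G = L \oplus Kv$, and $w \notin G$.
Thus $G' = L \oplus Kw$ has dimension $k+1$.
The form $h$ vanishes on $G'$ since it vanishes on $L$ and on $Kw$, and $L \leq w^\perp$.
This proves~(a).

For (b), we have $H \leq w^\perp$, so $G \cap H = L \cap H$.
Since $w \in H$, a vector $u + aw$ with $u \in L$ and $a \in K$ belongs to $H$ if and only if $u$ does.
Therefore,
\[
G' \cap H = (G \cap H) \oplus Kw,
\]
and (b) follows by taking dimensions.

Finally, $L \leq G \leq v^\perp$ while $w \notin v^\perp$.
Hence $G' \cap v^\perp = L$, which gives (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ovoid}]
By Lemma~\ref{lem:rank}, there are unit vectors $x_G \in \R^{D_{k+1}}$, one for each generator $G$, such that
\[
\langle x_G, x_H \rangle = (-q)^{-\partial(G,H)}.
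\]
For each isotropic vector $v$, define
\[
W_v := \operatorname{span}\{ x_G : v \in G \} \leq \R^{D_{k+1}},
\]
and let $P_v$ be the orthogonal projection onto $W_v$.

We first find the dimension of $W_v$.
The quotient $v^\perp/Kv$ is a Hermitian space of dimension $2k$, and $G \mapsto G/Kv$ is a bijection from the generators containing $v$ onto the generators of the quotient.
It lowers the dimensions of generators and of their intersections by~$1$, so it preserves distances.
Thus the Gram matrix of $\{x_G : v \in G\}$ is the matrix of Lemma~\ref{lem:rank} for the quotient, and $\dim W_v = D_k$.

Now let $v$ and $w$ be distinct members of the partial ovoid.
Take a generator $G$ containing $v$, and let $G'$ be as in Lemma~\ref{lem:gate}.
By part (b) of that lemma,
\[
\bigl\langle x_G + \tfrac1q x_{G'}, \, x_H \bigr\rangle = 0
\quad
\text{for every generator $H$ containing $w$}.
\]
Since $x_{G'} \in W_w$, it follows that
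\[
P_w x_G = -\tfrac1q x_{G'}.
\]
Exchanging the roles of $v$ and $w$ and using part (c), we likewise find $P_v x_{G'} = -\tfrac1q x_G$.
Consequently, $P_vP_w x_G = q^{-2}x_G$.
These vectors $x_G$ span $W_v$, and so
\[
P_vP_wP_v = q^{-2}P_v.
\qedhere
\]
\end{proof}

\begin{remark}
\label{rem:relative}
For any $\tfrac1q$-$\EI_\F(D_{k+1},D_k,n)$, the Welch bound~\eqref{eq:Welch} rearranges to $n(q^2D_k - D_{k+1}) \leq (q^2-1)D_{k+1}$.
By~\eqref{eq:Dk}, this says
\[
n \leq q^{2k+1}+1.
\]
Thus Theorem~\ref{thm:ovoid} recovers the classical bound on the size of a partial ovoid, and it yields an EITFF precisely when that bound is attained, that is, for an \textit{ovoid}.
\end{remark}

\begin{example}
When $k=1$, the isotropic points of a nondegenerate hyperplane give an ovoid, and we obtain an $\EITFF_\R(q^3-q^2+q,\,q,\,q^3+1)$.
In this case, the dual polar graph is the collinearity graph of a generalized quadrangle, in which the ovoid becomes a spread.
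Deleting the spread leaves a distance-regular cover of a complete graph, and Godsil and Hensel~\cite{GH} showed that such covers give equi-isoclinic subspaces.
Theirs is the closest precursor of Theorem~\ref{thm:ovoid} that we know.
Our applications need $k \geq 2$, and they do not require tightness.
\end{example}

\section{A lower bound for equi-isoclinic subspaces}

Next, we supply Theorem~\ref{thm:ovoid} with large partial ovoids.
In this section and the next, $q=p$ is an odd prime, and $D_k = (p^{2k}+p)/(p+1)$.

\begin{theorem}
\label{thm:main}
For every odd prime $p$ and every $k \geq 1$, there exists a $\tfrac1p$-$\EI_\R(D_{k+1},D_k,n)$ with
\[
n \geq \max\biggl\{ \frac{p^{2k+1}}{(4k)^{2k}}, \ \binom{4k}{p-1} \biggr\}.
\]
In particular, $n \geq D_{k+1}/(4k)^{2k}$.
\end{theorem}

To obtain a partial ovoid, we must keep a form from vanishing modulo $p$ on all pairs from a large set.
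We arrange for the trace of the form to be a squared Euclidean distance, up to sign.
Using positive definiteness over $\Z$ in this manner is an idea that goes back to Behrend~\cite{Behrend}.
It also underlies the ovoids that Conway, Kleidman, and Wilson built from the $E_8$ lattice~\cite{CKW}, the matching vector families on spheres in~\cite{DGY}, and the induced matchings of Alon, Moitra, and Sudakov~\cite{AMS}.
See~\cite{CDPS} for algebraic constructions of Hermitian partial ovoids in small dimensions.

\begin{lemma}
\label{lem:lift}
Let $p$ be an odd prime, and let $Z \subseteq \Z^{4k}$ be a finite set such that $p$ does not divide $\|z-z'\|^2$ for any distinct $z,z' \in Z$.
Then the Hermitian space of dimension $2k+2$ over $K = \GF(p^2)$ has a partial ovoid of size $p|Z|$.
\end{lemma}

\begin{proof}
For $u,u' \in K^{2k}$, write $h_0(u,u') := \sum_i u_i \overline{u_i'}$ and $N(u) := h_0(u,u) \in \GF(p)$.
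We first produce an additive map $\varphi \colon \Z^{4k} \to K^{2k}$ such that
\begin{equation}
\label{eq:isometry}
N(\varphi(z)) = \|z\|^2 \bmod p
\quad
\text{for every } z \in \Z^{4k}.
\end{equation}
Choose a nonsquare $\nu \in \GF(p)$ and $\iota \in K$ with $\iota^2 = \nu$.
Then $\bar\iota = -\iota$, so $x+y\iota$ has norm $x^2 - \nu y^2$ for $x,y \in \GF(p)$.
Every element of $\GF(p)$ is a sum of two squares, so we can write $-1/\nu = e^2 + f^2$.
The additive map
\[
\Z^4 \to K^2,
\qquad
z \mapsto \bigl( z_1 + (ez_3+fz_4)\iota, \ z_2 + (fz_3-ez_4)\iota \bigr)
\]
sends $z$ to a pair whose norms add up to
\[
z_1^2+z_2^2 - \nu(e^2+f^2)(z_3^2+z_4^2) = z_1^2+z_2^2+z_3^2+z_4^2.
\]
The direct sum of $k$ copies of this map satisfies~\eqref{eq:isometry}.

Now equip $K \oplus K \oplus K^{2k}$ with the nondegenerate Hermitian form
\[
h\bigl( (a,b,u),(a',b',u') \bigr) := a\overline{b'} + b\overline{a'} + h_0(u,u').
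\]
For each $z \in Z$, the equation $t + \bar t = -N(\varphi(z))$ has exactly $p$ solutions $t \in K$, since the trace is a surjective $\GF(p)$-linear map $K \to \GF(p)$.
Each solution gives an isotropic vector $v_{z,t} := (1,t,\varphi(z))$.
It remains to show that distinct pairs $(z,t)$ and $(z',t')$ give nonorthogonal (and hence distinct) vectors.
Put $u := \varphi(z)$, $u' := \varphi(z')$, and
\[
g := h(v_{z,t},v_{z',t'}) = \overline{t'} + t + h_0(u,u').
\]
If $z = z'$, then $h_0(u,u') = -t'-\overline{t'}$, and so $g = t-t' \neq 0$.
If $z \neq z'$, then
\[
g + \bar g
= -N(u) - N(u') + h_0(u,u') + h_0(u',u)
= -N(u-u').
\]
By~\eqref{eq:isometry}, this is the residue of $-\|z-z'\|^2$, which is not zero.
Again $g \neq 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We apply Lemma~\ref{lem:lift} and Theorem~\ref{thm:ovoid} to two choices of $Z$.
First, put $L := \lceil \sqrt{p/(4k)} \rceil$ and $Z := \{0,\ldots,L-1\}^{4k}$.
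Distinct $z,z' \in Z$ satisfy
\[
0 < \|z-z'\|^2 \leq 4k(L-1)^2 < p,
\]
and $p|Z| = pL^{4k} \geq p^{2k+1}/(4k)^{2k}$.
Second, if $4k \geq p-1$, let $Z$ consist of the vectors in $\{0,1\}^{4k}$ with exactly $p-1$ ones.
Then distinct $z,z' \in Z$ satisfy $\|z-z'\|^2 = 2j$ with $1 \leq j \leq p-1$, and this is not divisible by the odd prime $p$.
Here $|Z| = \binom{4k}{p-1}$.
The last assertion of the theorem follows from~\eqref{eq:Dk}.
\end{proof}

\begin{example}
Take $k=2$ and let $p \to \infty$.
Then $r \sim p^3$ and $d \sim p^5$, and Theorem~\ref{thm:main} provides at least $d/4096$ subspaces.
Tensoring equiangular lines with $\F^r$ gives at most $(d/r)^2 \sim d^{4/5}$ subspaces, even when the lines attain Gerzon's bound.
Thus the lower bound in~\eqref{eq:gap} already misses a power of $d$ at $d \sim r^{5/3}$.
\end{example}

\begin{remark}
These subspaces are nearly optimal in two further senses.
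By Remark~\ref{rem:relative}, for fixed $k$ the largest $\tfrac1p$-$\EI_\F(D_{k+1},D_k,n)$ has $n = \Theta(p^{2k+1})$.
Moreover, since $d/r < p^2$, the Welch bound shows that \emph{any} $n > p^2$ subspaces with these dimensions have block coherence at least $\tfrac1p \sqrt{1-p^2/n}$.
Ours have block coherence $\tfrac1p$, so they are asymptotically optimal spectral packings whenever $n/p^2 \to \infty$.
\end{remark}

\section{The dependence on $r$}

We now choose $p$ and $k$ in Theorem~\ref{thm:main} to obtain the growth rates announced in the introduction.

\begin{theorem}
\label{thm:growth}
The following hold for either $\F \in \{\R,\C\}$.
\begin{itemize}
\item[(a)]
There is a sequence of pairs $(r,d)$ with $r \to \infty$ and $d/r \to \infty$ along which
\[
\frac{d^2}{r} \exp\bigl( -3\sqrt{\log r \log\log r} \, \bigr)
\leq v_\F(r,d)
\leq \frac{9d^2}{r}.
\]
Moreover, there is a constant $C$ with $v_\F(r,d) \leq Cd^2/r^\gamma$ for all $d \geq r \geq 1$ if and only if $\gamma \leq 1$.

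\smallskip

\item[(b)]
Fix $\varepsilon \in (0,1)$.
For every sufficiently large $R$, there is an integer $r \in [R,2R]$ such that
\[
v_\F(r,d) \geq r^{1-\varepsilon}
\quad
\text{whenever } d \geq r(\log r)^{2/\varepsilon}.
\]

\item[(c)]
Fix $\varepsilon \in (0,1)$.
For every sufficiently large $r$,
\[
v_\F(r,d) \geq r^{(1-\varepsilon)/2}
\quad
\text{whenever } d \geq r(\log r)^{2/\varepsilon}.
\]

\item[(d)]
Fix an odd prime $p$ and an integer $m > p^2$.
Then
\[
v_\F(r,mr) = \Omega\bigl( (\log r)^{p-1} \bigr)
\quad
\text{as } r \to \infty.
\]
\end{itemize}
\end{theorem}

We need two preparations.
The first is the upper bound against which the construction is measured.
It follows the second-moment method of Welch~\cite{Welch}, which is related to the linear programming bounds for Grassmannians of Bachoc and Roy~\cite{Bachoc,Roy}.
Only the order of magnitude matters here, and we do not optimize the constant.

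\begin{proposition}
\label{prop:upper}
If $d \geq r \geq 1$, then $v_\F(r,d) \leq 9d^2/r$.
\end{proposition}

\begin{proof}
Let $P_1,\ldots,P_n$ be the projections of an $\alpha$-$\EI_\F(d,r,n)$ with $\alpha < 1$ and $n \geq 2$.
Define
\[
S := \frac1n \sum_{j=1}^n P_j
\qquad \text{and} \qquad
\ell := \sqrt{\frac{1+(n-1)\alpha^2}{n}} \in (0,1).
\]
Then $P_jSP_j = \ell^2 P_j$ for every $j$.
Hence the eigenvalues $s_1,\ldots,s_d \geq 0$ of $S$ satisfy $\sum_a s_a = r$ and $\sum_a s_a^2 = \ell^2 r$, and Cauchy--Schwarz gives $\ell^2 \geq r/d$.
Choosing isometries $\Phi_j$ with $P_j = \Phi_j\Phi_j^*$, we see that $nS$ has the same operator norm as the block matrix $[\Phi_i^*\Phi_j]_{i,j}$.
Its diagonal blocks have norm $1$ and the others have norm $\alpha$, so
\begin{equation}
\label{eq:top eigenvalue}
s_a \leq \frac{1+(n-1)\alpha}{n} \leq \ell
\quad
\text{for every } a.
\end{equation}

Put $X := \frac1n\sum_j P_j \otimes P_j$ and $Y := S \otimes S$.
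By~\eqref{eq:flip},
\begin{align*}
\sip{X}{X} &= r(r+1) \frac{1+(n-1)\alpha^4}{n} = r(r+1)\Bigl( \ell^4 + \frac{(1-\ell^2)^2}{n-1} \Bigr), \\
\sip{X}{Y} &= r(r+1)\ell^4, \\
\sip{Y}{Y} &= r^2\ell^4 + \tr S^4.
\end{align*}
The inequality $\sip{X-Y}{X-Y} \geq 0$ therefore reads
\[
r\ell^4 - \tr S^4 \leq \frac{r(r+1)(1-\ell^2)^2}{n-1}.
\]
On the other hand, \eqref{eq:top eigenvalue} and Cauchy--Schwarz give
\begin{align*}
r\ell^4 - \tr S^4
&= \sum_{a=1}^d s_a^2(\ell^2 - s_a^2)
\geq \sum_{a=1}^d s_a^2(\ell - s_a)^2 \\
&\geq \frac1d \Bigl( \sum_{a=1}^d s_a(\ell - s_a) \Bigr)^2
= \frac{r^2\ell^2(1-\ell)^2}{d}.
\end{align*}
Combining these estimates, we conclude that
\[
n-1 \leq \frac{r+1}{r} \cdot \frac{(1+\ell)^2}{\ell^2} \cdot d \leq \frac{8d^2}{r}.
\qedhere
\]
\end{proof}

The second preparation selects parameters at a prescribed scale.

\begin{lemma}
\label{lem:scale}
Fix $\varepsilon \in (0,1)$.
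For every sufficiently large real number $R$, there are a prime $p \leq \tfrac12(\log R)^{1/\varepsilon}$, an integer $r_0$ with $1 \leq r_0 \leq R$, and a $\tfrac1p$-$\EI_\R(p^2r_0,r_0,n)$ with $n \geq 2R^{1-\varepsilon}$.
\end{lemma}

\begin{proof}
By Bertrand's postulate, there is a prime $p$ with
\[
\tfrac14(\log R)^{1/\varepsilon} \leq p \leq \tfrac12(\log R)^{1/\varepsilon}.
\]
When $R$ is large, $3 \leq p \leq R$, so there is an integer $k \geq 1$ with $p^{2k-1} \leq R < p^{2k+1}$.
Then $4k \leq 2 + 2\log R/\log p = o(\log R)$, while $p^\varepsilon \geq \tfrac14 \log R$.
Hence $4k \leq p^\varepsilon$ for large $R$.
Put $r_0 := D_k$.
By~\eqref{eq:Dk}, $r_0 \leq R$ and $D_{k+1} \leq p^2r_0$.
Theorem~\ref{thm:main} now provides the desired subspaces, with
\[
n \geq p^{2k+1-2k\varepsilon} = p^\varepsilon \, p^{(2k+1)(1-\varepsilon)} \geq 2R^{1-\varepsilon}.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
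For (a), given $k \geq 1$, choose a prime $p$ with $(4k)^k \leq p \leq 2(4k)^k$, and put $r := D_k$ and $d := D_{k+1}$.
By~\eqref{eq:Dk}, $p \leq d/r < p^2$, so both $r$ and $d/r$ tend to infinity with $k$.
Theorem~\ref{thm:main} gives
\[
v_\F(r,d) \geq \frac{p^{2k+1}}{(4k)^{2k}} \geq p^{2k-1} \geq r \geq \frac{1}{p^4} \cdot \frac{d^2}{r}.
\]
As $k \to \infty$, we have $\log p \sim k\log k$, $\log r \sim 2k^2\log k$, and $\log\log r \sim 2\log k$.
Thus $\log(p^4) \sim 2\sqrt{\log r\log\log r}$, and the stated lower bound holds for all large $k$.
It has the form $d^2/r^{1+o(1)}$, which rules out every $\gamma > 1$.
Proposition~\ref{prop:upper} supplies the upper bound and covers every $\gamma \leq 1$.

For (b), apply Lemma~\ref{lem:scale}, and put $r := r_0\lceil R/r_0 \rceil \in [R,2R]$.
Lemma~\ref{lem:sum} with $b=0$ gives a $\tfrac1p$-$\EI_\R(p^2r,r,n)$.
Here $n \geq 2R^{1-\varepsilon} \geq r^{1-\varepsilon}$ and $p^2 \leq (\log r)^{2/\varepsilon}$.

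For (c) and (d), we use the following observation.
Suppose a $\tfrac1p$-$\EI_\R(p^2r_0,r_0,n)$ exists with $r_0 \leq \sqrt r$ and $n \leq \sqrt r$.
Write $r = ar_0+b$ with $0 \leq b < r_0$.
Then $ap^2r_0 + bn \leq (p^2+1)r$, and so Lemma~\ref{lem:sum} gives
\begin{equation}
\label{eq:every r}
v_\F\bigl( r,(p^2+1)r \bigr) \geq n.
\end{equation}
For (c), apply Lemma~\ref{lem:scale} with $R := \sqrt r$, and keep $n := \lceil R^{1-\varepsilon} \rceil$ of the subspaces.
When $r$ is large, $n \leq \sqrt r$ and $p^2+1 \leq (\log r)^{2/\varepsilon}$, so~\eqref{eq:every r} gives the claim.
For (d), take $k := \lfloor \log r/(4\log p) \rfloor$, $r_0 := D_k$, and $n := \binom{4k}{p-1}$.
Then $r_0 \leq p^{2k} \leq \sqrt r$, and $n = \Theta((\log r)^{p-1})$ is at most $\sqrt r$ when $r$ is large.
The claim follows from Theorem~\ref{thm:main} and~\eqref{eq:every r}.
\end{proof}

For slowly growing ratios, parts (b) and (c) combine with Proposition~\ref{prop:upper} as follows.

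\begin{corollary}
\label{cor:limsup}
Let $m = m(r)$ be positive integers with $\log m/\log\log r \to \infty$ and $\log m/\log r \to 0$.
Then
\[
\limsup_{r \to \infty} \frac{\log v_\F(r,mr)}{\log r} = 1
\qquad \text{and} \qquad
\liminf_{r \to \infty} \frac{\log v_\F(r,mr)}{\log r} \geq \frac12.
\]
\end{corollary}

\begin{proof}
Proposition~\ref{prop:upper} gives $v_\F(r,mr) \leq 9m^2r = r^{1+o(1)}$.
For each $\varepsilon \in (0,1)$, we eventually have $m \geq (\log r)^{2/\varepsilon}$, so Theorem~\ref{thm:growth}(b) and (c) apply.
Now let $\varepsilon \to 0$.
\end{proof}

When $m=2$, the value of $v_\F(r,mr)$ is governed by the arithmetic of $r$.
We do not know if a similar effect separates the two limits above.
We also do not know if polynomial growth is possible with a bounded ratio.

\begin{problem}
~
\begin{itemize}
\item[(a)] Is the limit inferior in Corollary~\ref{cor:limsup} equal to $1$?
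\smallskip
\item[(b)] Is $v_\F(r,mr) = r^{o(1)}$ for every fixed $m$?
\end{itemize}
\end{problem}

\section{Optimal packings for fixed $r$}

Finally, we turn to the regime where $r$ is fixed and $d \to \infty$.
Here we have not been able to improve the lower bound in~\eqref{eq:gap}.
However, the order $d^2/r$ is attained if each subspace is allowed to be orthogonal to fewer than $d/r$ of the others, and the outcome is an exactly optimal packing.

\begin{theorem}
\label{thm:packing}
Let $r \geq 2$ be a power of~$2$, let $d = r^k$ with $k \geq 2$, and put $n := d(d+1)/r$.
\begin{itemize}
\item[(a)]
There are $d+1$ orthogonal decompositions of $\C^d$ into $r$-dimensional subspaces such that subspaces from different decompositions are $\sqrt{r/d}$-isoclinic.
Together, these $n$ subspaces have block coherence $\sqrt{r/d}$.
\smallskip
\item[(b)]
Any $n$ subspaces of dimension $r$ in $\C^d$ have block coherence at least $\sqrt{r/d}$, and any $n+1$ have block coherence greater than $\sqrt{r/d}$.
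\end{itemize}
\end{theorem}

Part (a) applies the extraspecial group method of Calderbank et al.~\cite{CCKS,CHRSS} to a spread of an elliptic quadric.
The case $r=2$ corresponds to Kantor's quaternionic line sets~\cite{Kantor}.
Part (b) rests on the following subspace version of a bound of Levenshtein for lines~\cite{Levenshtein}.

\begin{lemma}
\label{lem:Lev}
If $n \geq 2$ subspaces of dimension $r$ in $\C^d$ have block coherence $\mu \leq \sqrt{r/d}$, then
\[
\frac{nr(r+1)}{d(d+1)} - 1 \leq \mu^2 \Bigl( \frac{nr}{d} - 1 \Bigr).
\]
\end{lemma}

\begin{proof}
Let $P_1,\ldots,P_n$ be the projections.
Put $T := \sum_j P_j - \frac{nr}{d}I$, which has trace zero, and let $t := \tr T^2$.
Define
\[
X := \sum_{j=1}^n P_j \otimes P_j,
\qquad
E := I \otimes I,
\qquad
Y := T \otimes I + I \otimes T.
\]
By~\eqref{eq:flip}, we have $\sip{E}{Y} = 0$ and
\begin{align*}
\sip{E}{E} &= d(d+1), & \sip{X}{E} &= nr(r+1), \\
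\sip{Y}{Y} &= 2(d+2)t, & \sip{X}{Y} &= 2(r+1)t.
\end{align*}
Bessel's inequality gives
\[
\sip{X}{X} \geq \frac{n^2r^2(r+1)^2}{d(d+1)} + \frac{2(r+1)^2}{d+2}\,t.
\]
For $i \neq j$, the matrix $P_iP_jP_i$ has rank at most $r$ and eigenvalues in $[0,\mu^2]$.
Hence $(\tr P_iP_j)^2 + \tr(P_iP_jP_iP_j) \leq (r+1)\mu^2 \tr(P_iP_j)$, and summing gives
\[
\sip{X}{X} \leq nr(r+1) + (r+1)\mu^2 \Bigl( t + \frac{n^2r^2}{d} - nr \Bigr).
\]
Since $\mu^2 \leq r/d \leq 2(r+1)/(d+2)$, the coefficient of $t$ in the lower bound is at least that in the upper bound.
We may therefore drop both terms involving $t$.
Dividing by $nr(r+1)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:packing}]
For (a), equip $U := \GF(r)^{2k}$ with a nondegenerate quadratic form of elliptic type, and let $B$ be its polar form.
The maximal totally singular subspaces have dimension $k-1$, so each has $m := d/r$ elements.
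Since $r$ is even, $U$ has a \textit{spread}, that is, a family of $r^k+1 = d+1$ maximal totally singular subspaces that pairwise intersect trivially~\cite{Dye,Thas}.

Composing $B$ with the trace to $\GF(2)$ gives a nondegenerate alternating form $\omega$ on the binary space $U$, which has $d^2$ elements.
After choosing a symplectic basis, the tensor products of Pauli matrices give Hermitian unitaries $\{T_u\}_{u \in U}$ in $\C^{d \times d}$ with $T_0 = I$, $\tr T_u = 0$ for $u \neq 0$, and
\[
T_uT_w = (-1)^{\omega(u,w)} T_wT_u \in \operatorname{span}_\C\{T_{u+w}\}.
\]
For each member $\Sigma$ of the spread, the matrices $\{T_u\}_{u \in \Sigma}$ commute.
They have $m$ joint eigenspaces, whose projections take the form $\frac1m \sum_{u \in \Sigma} \pm T_u$ with sign $+$ at $u=0$.
Taking a trace shows that each eigenspace has dimension $r$.
This gives $d+1$ orthogonal decompositions.

Let $P$ and $P'$ be such projections for distinct members $\Sigma$ and $\Sigma'$, and take any nonzero $w \in \Sigma'$.
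Since $w$ is singular and $w \notin \Sigma$, the maximality of $\Sigma$ shows that $B(\cdot,w)$ does not vanish on $\Sigma$.
It therefore maps $\Sigma$ onto $\GF(r)$, and so $\omega(u,w)=1$ for some $u \in \Sigma$.
As $T_uP = PT_u = \pm P$, we find
\[
PT_wP = PT_uT_wT_uP = -PT_wP.
\]
Thus $PT_wP = 0$.
Expanding $P'$ now gives $PP'P = \frac1m P$, which proves (a).

For (b), suppose $N \geq n$ subspaces have block coherence $\mu \leq \sqrt{r/d}$, and write $N = cn$ with $c \geq 1$.
Lemma~\ref{lem:Lev} states that
\[
\mu^2 \geq \frac{c(r+1)-1}{c(d+1)-1}.
\]
The right-hand side equals $r/d$ when $c=1$, and it is strictly increasing in $c$ since $d>r$.
Therefore $N = n$ and $\mu^2 = r/d$.
\end{proof}

In Theorem~\ref{thm:packing}(a), all but a fraction less than $1/d$ of the pairs share a single isoclinism parameter.
Removing the exceptional pairs at the cost of a constant factor would settle the remaining regime of Balla and Sudakov's question for these $r$.

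\begin{problem}
Is there an absolute constant $c>0$ such that
\[
\limsup_{d \to \infty} \frac{v_\C(r,d)}{d^2} \geq \frac{c}{r}
\]
whenever $r$ is a power of~$2$?
\end{problem}

\end{document}
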